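\documentclass[12pt]{article}

\usepackage[margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rng}{rng}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sub}{Sub}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\inv}{^{-1}}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theoremi}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{On dense orbits of subequivalence relations:\\ a short proof of Le Maître's theorem}
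\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Le Maître proved that a subequivalence relation of the ergodic hyperfinite probability measure-preserving equivalence relation has a dense orbit, under the full group or under the automorphism group, exactly when it is aperiodic and has everywhere infinite index. We give a short and elementary proof of this theorem. One exhaustion argument shows that the translates of such a relation realize every possible trace on any finite subequivalence relation, and one counting inequality gives the converse. We then adapt the argument to recover his results on orbit closures when the ambient relation is not hyperfinite.
\end{abstract}

\section{Introduction}

A probability measure-preserving (p.m.p.) action of a countable group on a standard probability space $(X,\mu)$ has an orbit equivalence relation $\cR$, whose subequivalence relations are the measured counterpart of subgroups. Kechris \cite{Kec} organized them into a Polish space $\Sub(\cR)$, which is acted upon by the automorphism group $\Aut(\cR)$ and by its subgroup the full group $[\cR]$, and he asked about dense orbits. For the ergodic hyperfinite p.m.p.\ equivalence relation $\cR_0$, the main result of Le Maître's paper \cite{LM24} says exactly which orbits are dense. The purpose of this note is to give a simpler proof of it.

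\begin{theoremi}[Le Maître, see Cor.~\ref{cor: main}]\label{thmi: main}
The following conditions on $\cS\in\Sub(\cR_0)$ are equivalent:
\begin{enumerate}[(i)]
\item $\cS$ is aperiodic and of everywhere infinite index in $\cR_0$;
\item $[\cR_0]\cdot\cS$ is dense in $\Sub(\cR_0)$;
\item $\Aut(\cR_0)\cdot\cS$ is dense in $\Sub(\cR_0)$.
\end{enumerate}
\end{theoremi}

The proof in \cite[Sec.~4]{LM24}, which is the only one we know of, obtains density in two stages. The first shows that the orbit closure of $\cS$ contains the equality relation $\Delta_X$. The conjugating map is built by an induction which keeps track of whether the neighbors of a point are placed before it, with it or after it, and which uses the theorem of Eisenmann and Glasner that dense subgroups of the full group are highly transitive on almost every class \cite{EG16}. The second stage approximates an arbitrary finite subequivalence relation. That relation is moved inside $\cS$ by means of conditional measures, Maharam's lemma and the classification of finite subequivalence relations up to conjugacy, after which the first stage is applied on a fundamental domain and lifted to $X$. The converse takes two separate arguments, one for the index and one for aperiodicity.

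We bypass both stages, and all the tools just listed, by giving finite relations a different role. Instead of approximating the target $\cT$ by a finite relation, we take a large finite piece $\cF$ of the ambient relation and make a translate of $\cS$ agree with $\cT$ on $\cF$. This can be done with no error at all.

\begin{theoremi}[see Thm.~\ref{thm: trace}]\label{thmi: trace}
Let $\cR$ be an ergodic p.m.p.\ equivalence relation and let $\cS\in\Sub(\cR)$ be aperiodic and of everywhere infinite index. For all $\cT,\cF\in\Sub(\cR)$ with $\cF$ finite, some $\cS'\in[\cR]\cdot\cS$ satisfies $\cS'\cap\cF=\cT\cap\cF$.
\end{theoremi}

Density follows at once by letting $\cF$ increase to $\cR_0$. The idea behind Theorem~\ref{thmi: trace} is that, whichever non-null set $B$ is still unused, almost every $\cR$-class meets $B$ in infinitely many infinite $\cS_{\restriction B}$-classes, and every equivalence relation on a finite set embeds there. So there is always room for one more $\cF$-class. Apart from injectivity, no constraint links two different $\cF$-classes, so there is nothing to keep track of.

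Several ingredients come from earlier work. Exhaustion arguments in full groups are classical, see \cite{Dye59}. Using the infinite index of $\cS$ on the complement of the range of a partially built map is the idea of \cite[Thm.~4.7]{LM24}, whose von Neumann algebraic predecessor \cite[Lem.~2.3]{Pop19} Popa proved by considering a maximal partial isometry. Lemma~\ref{lem: separation} is the usual argument for coloring a locally finite Borel graph with countably many colors \cite[Sec.~4]{KST99}. Finally, our converse keeps Le Maître's idea of applying the pigeonhole principle inside large finite classes; we count points rather than pairs, which settles the index and aperiodicity together.

The note is organized as follows. Section~\ref{sec: prelim} fixes the notation and proves two easy lemmas, and Section~\ref{sec: dense} proves Theorems~\ref{thmi: trace} and~\ref{thmi: main}. Section~\ref{sec: general}, which is not needed for these, recovers the two more general statements from which Theorem~\ref{thmi: main} is deduced in \cite{LM24}. No result of that paper is used.

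\section{Preliminaries on subequivalence relations}\label{sec: prelim}

In this section we recall the definitions and collect the elementary facts that we need. A general reference is \cite{KM04}.

\subsection{The space and the groups acting on it}

Throughout, $\cR$ is a p.m.p.\ countable Borel equivalence relation on a standard atomless probability space $(X,\mu)$. By the Feldman--Moore theorem \cite[Thm.~1.3]{KM04}, it is the orbit equivalence relation of a countable group $\Gamma$ of measure-preserving Borel bijections, which we fix. Quantifying over a class $[x]_\cR=\Gamma x$ amounts to quantifying over $\Gamma$, so all the sets defined below are Borel. If $N$ is null then so is $\Gamma N$, and we freely discard such invariant null sets.

The formula $M(K)=\int_X\abs{\{y\colon (x,y)\in K\}}\,d\mu(x)$ defines a $\sigma$-finite measure on $\cR$, which is invariant under the flip $(x,y)\mapsto(y,x)$ because $\cR$ is p.m.p. The space $\Sub(\cR)$ consists of the Borel equivalence relations on $X$ contained in $\cR$, up to $M$-null sets; we always work with Borel representatives. Its topology is given by the metric $m(\cS\bigtriangleup\cT)$, where $m$ is any probability measure equivalent to $M$. By absolute continuity, the function $\cS\mapsto M((\cS\bigtriangleup\cT)\cap K)$ is continuous whenever $M(K)<\infty$.

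The group $\Aut(\cR)$ of measure-preserving transformations $T$ of $X$ such that $(T\times T)(\cR)=\cR$ acts on $\Sub(\cR)$ by $T\cdot\cS=(T\times T)(\cS)$. We write $[[\cR]]$ for the set of Borel partial injections of $X$ whose graph lies in $\cR$, and we identify maps with their graphs. Elements of $[[\cR]]$ preserve $\mu$. Those with conull domain form, up to null sets, the \textbf{full group} $[\cR]\leq\Aut(\cR)$.

Every nonempty subfamily of $[[\cR]]$ which is stable under countable increasing unions has a \textbf{maximal} member, by which we mean one that has no extension in the family with a domain of larger measure. To get one, extend repeatedly, each time gaining at least half the supremum of the possible gains in measure, and take the union.

\subsection{Index, recurrence and separation}

An equivalence relation is \textbf{finite} if its classes are finite, \textbf{aperiodic} if they are infinite, and \textbf{hyperfinite} if it is the union of an increasing sequence of finite Borel equivalence relations, all up to a null set. We say that $\cS\in\Sub(\cR)$ has \textbf{everywhere infinite index} if for every non-null Borel set $B$ and almost every $x\in B$, the set $[x]_\cR\cap B$ meets infinitely many $\cS$-classes.

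Our only estimate is the following. If $\cE\in\Sub(\cR)$ and a Borel set $D$ meets every $\cE$-class in at most $k$ points, then by flip invariance
\begin{equation}\label{eq: count}
\int_D\abs{[x]_\cE}\,d\mu(x)=M(\cE\cap(D\times X))=M(\cE\cap(X\times D))\leq k.
\end{equation}

\begin{lemma}\label{lem: room}
Let $\cS\in\Sub(\cR)$ have everywhere infinite index and let $B$ be a non-null Borel set. For almost every $x\in\Gamma B$, the set $[x]_\cR\cap B$ consists of infinitely many $\cS_{\restriction B}$-classes. If $\cS$ is aperiodic, these classes are moreover all infinite.
\end{lemma}

\begin{proof}
The first assertion holds almost everywhere on $B$ by definition, hence almost everywhere on $\Gamma B$. The second is Poincaré recurrence: if $\cS$ is aperiodic, then \eqref{eq: count} shows that $D_k=\{x\in B\colon\abs{[x]_\cS\cap B}\leq k\}$ is null for every $k$, and we discard $\bigcup_k\Gamma D_k$.
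\end{proof}

\begin{lemma}\label{lem: separation}
Let $L\subseteq\Gamma$ be finite and nonempty. Every non-null Borel set $C$ has a non-null Borel subset $C'$ such that the sets $Lx$, for $x\in C'$, are pairwise disjoint.
\end{lemma}

\begin{proof}
Identify $X$ with $[0,1]$. As $I$ ranges over the intervals with rational endpoints, the sets $C_I=\{x\in C\colon I\cap L\inv Lx=\{x\}\}$ cover $C$, so one of them is non-null. If $x,y\in C_I$ and $Lx$ meets $Ly$, then $y\in I\cap L\inv Lx$, so $y=x$.
\end{proof}

\section{Dense orbits in the hyperfinite case}\label{sec: dense}

We now prove Theorem~\ref{thmi: main}. The first two subsections deal with the two directions, and the third puts them together.

\subsection{Prescribing the trace on a finite subequivalence relation}

\begin{theorem}\label{thm: trace}
Suppose that $\cR$ is ergodic and that $\cS\in\Sub(\cR)$ is aperiodic and of everywhere infinite index. For all $\cT,\cF\in\Sub(\cR)$ with $\cF$ finite, some $\cS'\in[\cR]\cdot\cS$ satisfies $\cS'\cap\cF=\cT\cap\cF$.
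\end{theorem}

\begin{proof}
Call a partial injection $f\subseteq\cR$ \emph{good} if its domain is a union of $\cF$-classes and
\[
(x,y)\in\cT\iff(f(x),f(y))\in\cS\qquad\text{for all }x,y\in\dom f\text{ with }(x,y)\in\cF.
\]
Increasing unions of good maps are good, so there is a maximal good $\varphi\in[[\cR]]$. The sets $A=X\setminus\dom\varphi$ and $B=X\setminus\rng\varphi$ have the same measure. If they are null, then $\varphi\in[\cR]$ and $\cS'=\varphi\inv\cdot\cS$ is as required. Suppose that they are not.

By ergodicity and Lemma~\ref{lem: room}, for almost every $x\in A$ the set $[x]_\cR\cap B$ consists of infinitely many infinite $\cS_{\restriction B}$-classes. Injecting the $(\cT\cap\cF)$-classes of the finite set $[x]_\cF\subseteq A$ into distinct such classes, we get a good map $[x]_\cF\to B$. Like any finite subset of $\Gamma x\times\Gamma x$, this map can be written as
\begin{equation}\label{eq: piece}
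f_x=\{(\gamma_1x,\delta_1x),\dots,(\gamma_nx,\delta_nx)\}
\end{equation}
for some tuple $(\gamma_i,\delta_i)_{i\leq n}$ of elements of $\Gamma$. There are only countably many tuples, so we can fix one for which the Borel set
\[
C=\{x\in A\colon f_x\text{ is a good map }[x]_\cF\to B\}
\]
is non-null. By Lemma~\ref{lem: separation} with $L=\{\gamma_i,\delta_i\colon i\leq n\}$, we can shrink $C$, keeping it non-null, so that the maps $f_x$ for $x\in C$ have pairwise disjoint domains and pairwise disjoint ranges. Then $\varphi\cup\bigcup_{x\in C}f_x$ belongs to $[[\cR]]$. It is good, because goodness is checked on each $\cF$-class separately, and its domain contains $\dom\varphi\sqcup C$. This contradicts the maximality of $\varphi$.
\end{proof}

\subsection{The two obstructions to density}

For the converse we need, for arbitrarily large $n$, a subequivalence relation all of whose classes have $n$ elements. In $\cR_0$, viewed as eventual equality on $\{0,1\}^{\mathbb N}$, equality outside the first $j$ coordinates is such a relation, with $n=2^j$. More generally, every aperiodic countable Borel equivalence relation contains one for every $n\geq1$ \cite[7.4]{KM04}.

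\begin{proposition}\label{prop: obstructions}
Suppose that $\cR$ is aperiodic, and let $\cS\in\Sub(\cR)$.
\begin{enumerate}[(a)]
\item If the closure of $\Aut(\cR)\cdot\cS$ contains $\Delta_X$, then $\cS$ has everywhere infinite index.
\item If it contains every finite subequivalence relation, then $\cS$ is aperiodic.
\end{enumerate}
\end{proposition}

\begin{proof}
We prove the two contrapositives together. If the conclusion fails, there are an integer $k$ and a non-null Borel set $A$ such that, respectively,
\begin{enumerate}[(a)]
\item each set $[x]_\cR\cap A$ meets at most $k$ classes of $\cS$;
\item each set $[x]_\cS\cap A$ has at most $k$ points.
\end{enumerate}
Fix $\cF\in\Sub(\cR)$ whose classes all have the same finite size $n>k/\mu(A)$. Let $\cT=\Delta_X$ in case (a) and $\cT=\cF$ in case (b), and put
\[
D=\{x\in A\colon[x]_{\cS\cap\cF}=[x]_\cT\}.
\]
The points of $D$ in a given $\cF$-class are pairwise $\cS$-inequivalent in case (a) and pairwise $\cS$-equivalent in case (b). Either way there are at most $k$ of them, so $\mu(D)\leq k/n$ by \eqref{eq: count}. Every $x\in A\setminus D$ is the first coordinate of a pair in $(\cS\bigtriangleup\cT)\cap\cF$, hence
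\[
M((\cS\bigtriangleup\cT)\cap\cF)\geq\mu(A)-k/n>0.
\]
For $T\in\Aut(\cR)$, the relation $T\cdot\cS$ and the set $T(A)$ satisfy the same assumption as $\cS$ and $A$. So the same lower bound holds for $T\cdot\cS$, with the same $\cF$ and $\cT$. Since $M(\cF)=n$ is finite, the bound passes to the closure of $\Aut(\cR)\cdot\cS$, which therefore does not contain $\cT$.
\end{proof}

\subsection{The characterization of dense orbits}

\begin{corollary}\label{cor: main}
The following conditions on $\cS\in\Sub(\cR_0)$ are equivalent:
\begin{enumerate}[(i)]
\item $\cS$ is aperiodic and of everywhere infinite index in $\cR_0$;
\item $[\cR_0]\cdot\cS$ is dense in $\Sub(\cR_0)$;
\item $\Aut(\cR_0)\cdot\cS$ is dense in $\Sub(\cR_0)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Assume (i), let $\cT\in\Sub(\cR_0)$, and write $\cR_0$ as an increasing union of finite equivalence relations $\cF_n$. Theorem~\ref{thm: trace} gives $\cS_n\in[\cR_0]\cdot\cS$ which agrees with $\cT$ on $\cF_n$, so
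\[
m(\cS_n\bigtriangleup\cT)\leq m(\cR_0\setminus\cF_n)\to0.
\]
This proves (ii). Clearly (ii) implies (iii), and (iii) implies (i) by Proposition~\ref{prop: obstructions}.
\end{proof}

\section{Orbit closures for general ambient relations}\label{sec: general}

In this last section we recover \cite[Thm.~4.7 and Cor.~4.12]{LM24}, where $\cR$ need not be hyperfinite. We now exhaust $\cR$ by graphs of bounded degree. The one new point in the construction is that each finite class has to avoid the $\cS$-classes already used by its finitely many neighbors.

\begin{proposition}\label{prop: general}
Let $\cS\in\Sub(\cR)$ have everywhere infinite index and let $\cF\in\Sub(\cR)$ be finite. Assume either that $\cF=\Delta_X$, or that $\cS$ is aperiodic. Then $\cF$ lies in the closure of $[\cR]\cdot\cS$.
\end{proposition}

\begin{proof}
Let $\Lambda\subseteq\Gamma$ be a finite symmetric set containing the identity, and let $K=\{(x,\lambda x)\colon x\in X,\lambda\in\Lambda\}$. Since $\cR$ is the union of an increasing sequence of such sets, it suffices to find $\cS'\in[\cR]\cdot\cS$ which agrees with $\cF$ on $K$. This time, call a partial injection $f\subseteq\cR$ \emph{good} if its domain is a union of $\cF$-classes and
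\[
(x,y)\in\cF\iff(f(x),f(y))\in\cS\qquad\text{for all }x,y\in\dom f\text{ with }(x,y)\in K.
\]
Take a maximal good $\varphi\in[[\cR]]$. As before, we are done unless $A=X\setminus\dom\varphi$ and $B=X\setminus\rng\varphi$ are non-null, so suppose that they are. Since $\varphi$ maps $\Gamma B\setminus A$ onto $\Gamma B\setminus B$, we have $\mu(A\cap\Gamma B)=\mu(B)>0$.

By Lemma~\ref{lem: room}, for almost every $x\in A\cap\Gamma B$ the set $[x]_\cR\cap B$ consists of infinitely many $\cS_{\restriction B}$-classes, and under either assumption each of them has at least $\abs{[x]_\cF}$ points. Choose one which is not $\cS$-related to any point of the finite set $\varphi(\Lambda[x]_\cF\cap\dom\varphi)$, and let $f$ be an injection of $[x]_\cF$ into it. Then $\varphi\cup f$ is good.

By countability we can thus fix a tuple $(\gamma_i,\delta_i)_{i\leq n}$ and a non-null Borel set $C\subseteq A$ such that for all $x\in C$, formula \eqref{eq: piece} defines an injection $f_x\colon[x]_\cF\to B$ for which $\varphi\cup f_x$ is good. Shrink $C$ by Lemma~\ref{lem: separation} with $L=\bigcup_i(\Lambda\gamma_i\cup\{\delta_i\})$. The maps $f_x$ for $x\in C$ now have pairwise disjoint domains and pairwise disjoint ranges, and no pair in $K$ joins two of these domains. Hence $\varphi\cup\bigcup_{x\in C}f_x$ is a good element of $[[\cR]]$, which contradicts the maximality of $\varphi$.
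\end{proof}

\begin{corollary}
Suppose that $\cR$ is aperiodic. Let $\cS\in\Sub(\cR)$, and let $G$ be either $[\cR]$ or $\Aut(\cR)$.
\begin{enumerate}[(a)]
\item The closure of $G\cdot\cS$ contains $\Delta_X$ if and only if $\cS$ has everywhere infinite index.
\item The closure of $G\cdot\cS$ contains every hyperfinite subequivalence relation of $\cR$ if and only if $\cS$ is aperiodic and has everywhere infinite index.
\end{enumerate}
\end{corollary}

\begin{proof}
The conditions are necessary by Proposition~\ref{prop: obstructions}. They are sufficient by Proposition~\ref{prop: general}, since an increasing sequence of finite subequivalence relations converges to its union.
\end{proof}

Part (a) is \cite[Thm.~4.7]{LM24}. The two parts together give \cite[Cor.~4.12]{LM24}, and show that the ergodicity of $\cR$ assumed there can be weakened to aperiodicity.

\end{document}
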